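\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{invariant}[theorem]{Invariant}
\newcommand{\bX}{\mathbf{X}}
\DeclareMathOperator{\cl}{cl}

\title{Nearly EFX and Pareto Optimal Allocations for Bivalued Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how closely EFX can be approximated by Pareto optimal allocations of indivisible chores when every cost is $1$ or $k$. The best known ratio, due to Lin, Wu and Zhou (IJCAI 2025), is $2-1/k$, which tends to $2$ as $k$ grows. We show that the optimal ratio tends to $1$. For any number of agents, we compute in polynomial time an allocation that is fractionally Pareto optimal and $\min\{\varphi,\,1+20/\sqrt{k}\}$-EFX, where $\varphi\approx 1.618$ is the golden ratio. We also show, on an instance of He and Tao (2026), that no ratio below $1+1/k$ is compatible with Pareto optimality when $k\ge4$.
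\end{abstract}

\section{Introduction}

A set $M$ of $m$ indivisible chores is to be divided among a set $N$ of $n$ agents with additive costs. An allocation is envy-free up to any item (EFX) if an agent who drops any one of her chores no longer prefers another agent's bundle. It is $\beta$-EFX if her remaining cost is at most $\beta$ times her cost for any other bundle. The usual efficiency requirement is Pareto optimality (PO), or its stronger fractional version (fPO).

For general additive costs, EFX allocations need not exist~\cite{HT26}, whereas $2$-EFX allocations do~\cite{GM26}. Much attention has gone to bivalued instances, in which every cost is $1$ or $k>1$. Here the weaker notion of envy-freeness up to one item (EF1) can be achieved together with PO in polynomial time~\cite{EPS22,GMQ22,WZZ23}. EFX and fPO are compatible for three agents~\cite{GMQ23}, for $m\le 2n$~\cite{GMQ25}, and for $k=2$~\cite{LWZ25}. With four agents an EFX allocation always exists, but for $k>3$ it may happen that none is PO~\cite{HT26}. Approximation is therefore unavoidable if we insist on efficiency.

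For arbitrary $n$, $m$ and $k$, Garg, Murhekar and Qin~\cite{GMQ25} obtained $3$-EFX together with fPO. Lin, Wu and Zhou~\cite{LWZ25} lowered the ratio to $2-1/k$. For $k>2$ we know of no better published ratio, even without efficiency. As $k$ grows, this bound approaches the factor $2$ that holds for all additive costs.

\subsection{Our Results and Techniques}

Our first result is a constant below $2$ that holds for every $k$. It improves on $2-1/k$ for all $k>\varphi^2\approx2.618$, where $\varphi=(1+\sqrt5)/2$.

\medskip\noindent
{\bf Result 1} (Theorem~\ref{thm:golden}){\bf.}
{\em Every $\{1,k\}$-instance has a $\varphi$-EFX and fPO allocation, computable in polynomial time.}
\medskip

Our main result is that the loss disappears as the two costs move apart.

\medskip\noindent
{\bf Result 2} (Theorem~\ref{thm:main}){\bf.}
{\em Every $\{1,k\}$-instance has a $(1+20/\sqrt k)$-EFX and fPO allocation, computable in polynomial time.}
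\medskip

We have not optimized the constant $20$; this bound is smaller than $\varphi$ from $k=1048$ on.

Like~\cite{LWZ25}, we work with market equilibria whose payments are $1$ or $k$. Their algorithm fixes the payments and exchanges a high payment chore for an entire bundle of low payment chores. Such swaps also underlie the framework of~\cite{GM26}. We refine the swap so that it raises the earning of an envied bundle by exactly one, and we perform it along paths, in the spirit of envy-cycle elimination~\cite{LMMS04}. The remaining envy is then bounded by the number of low payment chores held by the top earners.

To make that number small, we also change the payments. We try to move almost all low payment chores away from the top earners. If this fails, we find a large set of agents who have few cheap chores between them, and we raise the payment of every chore that is cheap for none of them. After polynomially many such steps, either the attempt succeeds or all earnings are so large that a difference of $k$ is negligible.

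\medskip\noindent
{\bf Result 3} (Theorem~\ref{thm:lower}){\bf.}
{\em For $k>3$, there is a $\{1,k\}$-instance in which no PO allocation is $\beta$-EFX for any $\beta<\min\{k/3,\,1+1/k\}$.}
\medskip

The instance is that of He and Tao~\cite{HT26}; only the quantitative analysis is ours. Results 2 and 3 place the optimal ratio between $1+1/k$ and $1+20/\sqrt k$ for $k\ge4$. This determines its limit, but not its exact value or rate of convergence.

\subsection{Other Related Work}

\paragraph{General Additive Chores.}
EF1 and PO allocations always exist~\cite{Mah26}. Without efficiency, a $(3+\varepsilon)$-EFX allocation can be computed in polynomial time~\cite{Mur26,QFL26}.

\paragraph{Binary Chores and Bivalued Goods.}
Exact EFX is compatible with PO for chores with costs in $\{0,1\}$~\cite{TWYZ25} and for bivalued goods~\cite{ABFHV21}.

\section{Preliminary}

In a \emph{$\{1,k\}$-instance}, each agent $i$ has an additive cost function with $c_i(e)\in\{1,k\}$ for all $e\in M$, where $k>1$. Statements about running time assume that $k$ is rational. Chore $e$ is \emph{small} for $i$ if $c_i(e)=1$. Let $S_i$ be the set of these chores, and let $S(J)=\bigcup_{i\in J}S_i$ for $J\subseteq N$. An allocation $\bX=(X_i)_{i\in N}$ is a partition of $M$.

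\begin{definition}[$\beta$-EFX]
For $\beta\ge1$, an allocation is $\beta$-EFX if $c_i(X_i\setminus\{e\})\le\beta\, c_i(X_j)$ for all $i,j\in N$ and $e\in X_i$.
\end{definition}

\begin{definition}[PO and fPO]
An allocation is PO if no allocation lowers the cost of one agent without raising the cost of another. It is fPO if no fractional allocation does so.
\end{definition}

We use the following result for small $k$.

\begin{theorem}[\cite{LWZ25}]\label{thm:lwz}
For every $\{1,k\}$-instance, a $(2-1/k)$-EFX and fPO allocation can be computed in polynomial time.
\end{theorem}

\paragraph{Payments and States.}
We describe payments by a set $U\subseteq N$ of \emph{unraised} agents; the other agents are \emph{raised}. Chores in $S(U)$ are \emph{low} and pay $1$. The other $\eta(U)=|M\setminus S(U)|$ chores are \emph{high} and pay $k$.

An \emph{assignment for} a set $J\subseteq N$ is a partition $Y=(Y_i)_{i\in N}$ of $S(J)$ with $Y_i\subseteq S_i$ for $i\in J$ and $Y_i=\emptyset$ otherwise. Its \emph{load} is $\max_i|Y_i|$. For a vector $h$ of nonnegative integers, write $h(Z)=\sum_{i\in Z}h_i$.

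\begin{definition}[State]
A $U$-state is a pair $(Y,h)$, where $Y$ is an assignment for $U$ and $h(N)=\eta(U)$. Agent $i$ holds the low chores $Y_i$ and $h_i$ high chores, and she \emph{earns} $w_i=kh_i+|Y_i|$.
\end{definition}

A vector $h$, or a state containing it, is \emph{realizable} if each raised agent $i$ can be given $h_i$ high chores that are small for her, disjointly. By Hall's theorem, this holds if and only if
\[
h(Z)\le|S(Z)\setminus S(U)|\qquad\text{for all }Z\subseteq N\setminus U.
\]
We call $U$ \emph{$\gamma$-closed} if the constant vector $\gamma$ is realizable. A realizable state yields an allocation: serve the raised agents as above, and split the other high chores among $U$ according to $h$.

Let $\theta_i=w_i-1$ if $Y_i\ne\emptyset$, and $\theta_i=w_i-k$ otherwise. Agent $i$'s \emph{view} of agent $j$ is
\[
v_{ij}=\begin{cases}k(h_j+|Y_j|)-(k-1)|Y_j\cap S_i|& i\in U,\\ k(h_j+|Y_j|)& i\notin U.\end{cases}
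\]
We will often use that
\begin{equation}\label{eq:view}
v_{ij}\ge w_j,\qquad\text{and}\qquad v_{ij}\ge w_j+k-1\ \text{ if } Y_j\not\subseteq S_i .
\end{equation}
A state is \emph{$\beta$-fair} if $\theta_i\le\beta v_{ij}$ for all $i,j$. In particular, a state with all earnings in $[z,z+k]$, where $z>0$, is $(1+k/z)$-fair.

\begin{lemma}\label{lem:state}
A realizable $\beta$-fair state yields a $\beta$-EFX and fPO allocation.
\end{lemma}
\begin{proof}
Multiply the costs of every raised agent by $k$, which affects neither property. Each chore now costs its holder exactly its payment, and costs every agent at least its payment. So the allocation minimizes total cost among all fractional allocations, and it is fPO. After dropping any chore, agent $i$ has cost at most $\theta_i$, while $X_j$ costs her at least $v_{ij}$.
\end{proof}

\section{\texorpdfstring{$\varphi$}{Golden Ratio}-EFX and PO Allocations for \texorpdfstring{$\{1,k\}$}{1,k}-Instances}

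We first develop two procedures, which Section~\ref{sec:main} uses as well.

\subsection{Properties of the Initial Equilibrium}

Algorithm~\ref{alg:fill} repeatedly gives a high chore to a least earner. When a raised agent cannot be served, we enlarge $U$ and start again; we call this a \emph{stall}. Started from $J=\emptyset$, it computes an equilibrium of the kind found in~\cite{EPS22,GMQ22,WZZ23}. We need other starting sets and some extra structure, so we give a full proof.

\begin{algorithm}[htbp]
\caption{Filling}\label{alg:fill}
\KwIn{a set $J\subseteq N$ and an assignment $Y$ for $J$}
$U\gets J$ and $h\gets 0$\;
\While{$h(N)<\eta(U)$}{
 let $i$ be an agent of least earning\;
 \eIf{$h$ stays realizable when $h_i$ is increased by one}{$h_i\gets h_i+1$\;}{
  $c\gets h_i$ and $h^*\gets h$\;
  find $Z\subseteq N\setminus U$ with $i\in Z$ and $h(Z)=|S(Z)\setminus S(U)|$\;
  realize $h$, and let $Y_j$ be the chores that $j$ receives, for each $j\in Z$\;
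  $U\gets U\cup Z$ and $h\gets0$\;}
}
\KwOut{the $U$-state $(Y,h)$}
\end{algorithm}

\begin{lemma}\label{lem:fill}
Let $J$ be $\gamma$-closed and let $Y$ have load at most $\Lambda$. Algorithm~\ref{alg:fill} returns a realizable $U$-state in polynomial time. If $z$ is its least earning, then:
\begin{enumerate}
\item[(1)] $U$ is $\gamma$-closed, the agents of $J$ keep their low chores, and $w_i\le z+k$ whenever $h_i\ge1$.
\item[(2)] If some $h'$ with $h'(N)\le\eta(U)$ satisfies $kh'_i+|Y_i|\ge z'$ for all $i$, then $z\ge z'$.
\end{enumerate}
If there is a stall, then the values $c$, $Z$ and $h^*$ of the last stall satisfy:
\begin{enumerate}
\item[(3)] $c\ge\gamma$. Every agent of $U\setminus J$ has at most $c+1$ low chores. Every agent of $Z$ has at least $c$, and none of them is in $S(U\setminus Z)$.
\item[(4)] The restriction of $h^*$ to $N\setminus Z$ is realizable, has sum below $\eta(U)$, and gives every agent of $N\setminus Z$ an earning of at least $kc$.
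\item[(5)] $z\ge c$, $\ m\ge cn$, and $\eta(U)>(c-\Lambda/k)|J|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Between stalls the least earning never decreases. Hence an agent with $h_i\ge1$ earns at most $k$ more than the current minimum.

Consider a stall. Agent $i$ is raised and the least earning is $kc$, so every raised agent has $c$ or $c+1$ high chores. If the current $U$ is $\gamma'$-closed, then $c\ge\gamma'$, since otherwise the increase would be realizable. The set $Z$ exists by Hall's theorem and is found by a matching computation. In any realization of $h$, the agents of $Z$ hold exactly $S(Z)\setminus S(U)$. So the new $Y$ is an assignment for $U\cup Z$, and $\eta$ drops by exactly $h(Z)$. The chores of the other raised agents remain high, so $U\cup Z$ is $c$-closed. Thus $c$ never decreases from one stall to the next. There are at most $n$ stalls. This proves (1), (3), (4) and the running time.

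For (2), suppose $z<z'$. An agent received a high chore only while earning at most $z$. Hence $h_i\le h'_i$ for all $i$, strictly so for a least earner. This contradicts $h(N)=\eta(U)$.

For (5), apply (2) to the vector in (4), extended by zeros, to get $z\ge c$. At the last stall every agent earned at least $kc$ and so held at least $c$ chores. This gives $m\ge cn$. Finally, $\eta(U)>h^*(J)\ge(c-\Lambda/k)|J|$.
\end{proof}

The \emph{initial state} is the output for $J=\emptyset$, where we set $c=0$ if there is no stall. Its load is at most $c+1\le z+1$, so all its earnings lie in $[z,z+k]$.

\subsection{The Reallocation Algorithm}

Fix an integer $T\ge1$ and a state with $h_i\le T$ for all $i$. Call agent $i$ \emph{upper} if $h_i=T$ and \emph{lower} otherwise. Draw an arc $i\to j$ if $j\ne i$ is lower, $w_j<Tk$ and $Y_j\subseteq S_i$. A \emph{source} is an upper agent who holds a low chore. An agent is \emph{active} if she is a source or is reachable from one.

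\paragraph{High Level Idea.}
By~\eqref{eq:view}, serious envy occurs only along arcs. Suppose that a source with three low chores has an arc to a lower agent with four. She hands over a high chore and takes two of the four. Now the lower bundle has five low chores and the upper bundle has two. We always enlarge the poorest reachable bundle in this way, so that no new envy arises among the lower agents.

\begin{algorithm}[htbp]
\caption{Reallocation}\label{alg:realloc}
\KwIn{a state with $h_i\le T$ for all $i$}
\While{$|Y_i|>|Y_j|$ for some upper $i$ and lower $j$}{exchange $h_i$ and $h_j$\;}
\While{some lower agent is active}{
 take a simple path $i_0\to\dots\to i_p$ from a source to an active lower agent of least earning\;
 $y\gets|Y_{i_0}|$\;
 simultaneously for $r=1,\dots,p$: agent $i_r$ keeps $y$ of her low chores ($y-1$ if $r=p$), and passes her other low chores and all her high chores to $i_{r-1}$\;
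 agent $i_0$ passes her original $T$ high chores to $i_p$\;
}
\end{algorithm}

\begin{lemma}\label{lem:realloc}
Let $x\ge1$ and $z\ge(T-1)k$, with $x\le z+1$ if $T=1$. Suppose that $h_i\le T$ and $w_i\ge z$ for all $i$, that every upper agent has at most $x$ low chores, and that every lower agent earns at most
\[
W=\max\{z+1,\ (T-1)k+x\}.
\]
Then Algorithm~\ref{alg:realloc} returns, in polynomial time, a $\beta$-fair state with $h_i\le T$ for all $i$, where:
\begin{enumerate}
\item[(a)] $\beta=1+\dfrac{x-1}{k\max\{T-1,1\}}$ if every lower agent has $T-1$ high chores, as is always the case for $T=1$;
\item[(b)] $\beta=1+\dfrac{x}{(T-1)k}$ in general, for $T\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first loop, $j$ becomes upper with fewer than $x$ low chores. Agent $i$ becomes lower with an earning in $(w_j,(T-1)k+x]$. So the hypotheses are preserved, including that of (a). After this loop, no upper agent has more low chores than a lower agent.

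Hence, in a round of the second loop, each $i_r$ with $r\ge1$ has at least $y\ge1$ low chores. All agents on the path are therefore unraised, and the arcs ensure that each receives only low chores that are small for her. Agent $i_{r-1}$ ends with as many high and low chores as $i_r$ had, except that $i_{p-1}$ has one more low chore. Agent $i_p$ becomes upper with $y-1$ low chores. So upper agents still have no more low chores than lower agents, and all earnings remain at least $z$. Every iteration of either loop reduces the number of low chores held by upper agents, so there are at most $m$ iterations.

Let $A_t$ be the active set at the start of round $t$ of the second loop, and let $\mu_t<Tk$ be the least earning of its lower members. Round $t$ changes only bundles in $A_t$, and no arc leaves $A_t$. Therefore $A_{t+1}\subseteq A_t$ and $\mu_{t+1}\ge\mu_t$. Two facts follow.
\begin{itemize}
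\item After round $t$, every lower agent earns at most $\max\{W,\mu_t+1\}$.
\item Every member of $A_t$ who is lower at the end earns at least $\mu_t$.
\end{itemize}

Now consider the final state. Put $V=Tk$ in case (a) and $V=Tk-1$ in case (b). If $j\ne i$ and there is no arc $i\to j$, then $v_{ij}\ge V$. Indeed, either $w_j\ge Tk$, or $Y_j\not\subseteq S_i$ and~\eqref{eq:view} applies; in case (a) a nonempty $Y_j$ gives $w_j\ge(T-1)k+1$. Note also that $(Tk+x-1)/V\le\beta$. We check every agent $i$.
\begin{itemize}
\item If $i$ is upper with no low chore, then $\theta_i=(T-1)k\le z$.
\item If $i$ is a source, then she has no outgoing arc and $\theta_i\le Tk+x-1\le\beta V$.
\item If $i$ is lower and $w_i\le W$, then $\theta_i\le W-1\le\beta z$.
\item If $i$ is lower and $w_i>W$, let $t$ be the last round in which she was on the path. Then $\theta_i\le\mu_t<Tk\le\beta V$, which handles every $j$ without an arc from $i$. If $i\to j$ is an arc, then $j\in A_t$, since otherwise $j$'s bundle has not changed since round $t$ and the arc would have left $A_t$. So $v_{ij}\ge\mu_t\ge\theta_i$.\qedhere
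\end{itemize}
\end{proof}

\begin{corollary}\label{cor:c}
Let $c\le m/n$ be the parameter of the initial state. A $(1+c/k)$-EFX and fPO allocation can be computed in polynomial time.
\end{corollary}
\begin{proof}
If $c+1\ge k$, use Theorem~\ref{thm:lwz}. Otherwise let $T=\lfloor z/k\rfloor+1$. Earnings lie in $[z,z+k]$ and the load is below $k$, so every agent has $T-1$ or $T$ high chores. Apply Lemma~\ref{lem:realloc}(a) with $x=c+1$.

It remains to check realizability. If $z=(T-1)k$, there is no source and nothing changes. If $z>(T-1)k$, every raised agent is upper with no low chore, and Algorithm~\ref{alg:realloc} never touches her.
\end{proof}

\subsection{Invariant and Analysis of the Algorithm}

Corollary~\ref{cor:c} handles small $c$. For large $c$, we make all agents outside the last set $Z$ rich enough to be ignored, and reallocate only within $Z$.

\begin{theorem}\label{thm:golden}
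For every $\{1,k\}$-instance, a $\varphi$-EFX and fPO allocation can be computed in polynomial time.
\end{theorem}
\begin{proof}
Recall that $\varphi=1+1/\varphi$ and $\varphi^2=\varphi+1$. If $k\le\varphi^2$, use Theorem~\ref{thm:lwz}. Otherwise compute the initial state. If $z\ge\varphi k$, it is $\varphi$-fair. If $c\le k/\varphi$, use Corollary~\ref{cor:c}. We may thus assume
\[
k/\varphi<c\le z<\varphi k,\qquad\text{and hence}\qquad c\ge2,\quad \varphi c<c+k<\varphi^2c,\quad c+k>\varphi k.
\]

Keep $Y$ and redistribute the high chores. Give each agent of $P=N\setminus Z$ the fewest high chores that bring her earning to at least $\varphi k$. Since $kc\ge 2k$, Lemma~\ref{lem:fill}(4) shows that there are enough high chores and that the vector is realizable. Earnings in $P$ now lie in $[\varphi k,\varphi^2k]$.

Fewer than $|Z|$ high chores remain. Otherwise each agent of $Z$ could earn at least $c+k>\varphi k$, and Lemma~\ref{lem:fill}(2) would give $z\ge\varphi k$. Give the remaining high chores to distinct agents of $Z$. The following holds.

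\begin{invariant}\label{inv:golden}
Every $i\in Z$ has either $h_i=0$ and $w_i\in[c,\varphi c+1]$, or $h_i=1$ and $w_i\in[\varphi c,c+k+1]$.
\end{invariant}

In the second case $1\le|Y_i|\le c+1$, because $\varphi c>k$. Repeat the following step while some $i,j\in Z$ satisfy
\[
h_i=1,\qquad h_j=0,\qquad Y_j\subseteq S_i,\qquad w_i-1>\varphi w_j.
\]
Agent $i$ gives her high chore to $j$ and takes $|Y_j|+1-|Y_i|$ chores of $Y_j$. This number lies between $0$ and $|Y_j|$. Afterwards $j$ earns $w_i-1>\varphi c$, and $i$ earns $w_j+1\le(c+k)/\varphi+1\le\varphi c+1$. So the invariant is maintained. Each step reduces the number of low chores held together with a high chore, so there are at most $m$ steps.

We verify $\theta_i\le\varphi v_{ij}$ in the final state.
\begin{itemize}
\item Let $i\in P$, so $\theta_i\le\varphi^2k$. If $j\in P$, then $v_{ij}\ge\varphi k$. If $j\in Z$, then $j$ holds at least two chores, none of them in $S(U\setminus Z)$. Hence $v_{ij}\ge2k$.
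\item Let $i\in Z$ with $h_i=0$. Then $\theta_i\le\varphi c$, and everyone earns at least $c$.
\item Let $i\in Z$ with $h_i=1$, so $\theta_i\le c+k$. This is at most $\varphi\cdot\varphi k$ and at most $\varphi\cdot\varphi c$, which handles $j\in P$ and $j\in Z$ with $h_j=1$. Let $j\in Z$ with $h_j=0$. If $Y_j\subseteq S_i$, the stopping condition applies. Otherwise $v_{ij}\ge c+k-1\ge(c+k)/\varphi$, since $c+k\ge\varphi^2$.
\end{itemize}
Lemma~\ref{lem:state} completes the proof.
\end{proof}

\section{\texorpdfstring{$(1+20/\sqrt k)$}{Nearly }-EFX and PO Allocations for \texorpdfstring{$\{1,k\}$}{1,k}-Instances}\label{sec:main}

For $k<1000$ we have $\varphi<1+20/\sqrt k$, so assume $k\ge1000$. Put
\[
s=\sqrt k/10>3,\qquad q=\lceil4\sqrt k\rceil\ge40s .
\]
Call a state \emph{good} if it is realizable and $(1+20/\sqrt k)$-fair.

First compute the initial state. If $z\ge(s-1)k$, it is good, because $1/(s-1)<15/\sqrt k$. If $c\le\lceil9\sqrt k\rceil$, we are done by Corollary~\ref{cor:c}. Otherwise $m\ge(\lceil9\sqrt k\rceil+1)n$ and the total earning is below $skn$. The total earning is at least $m$ and at least $k\eta(N)$. So we may assume
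\begin{equation}\label{eq:range}
(\lceil9\sqrt k\rceil+1)\,n\le m\le skn,\qquad \eta(N)\le sn .
\end{equation}

\paragraph{High Level Idea.}
We want a state to which Lemma~\ref{lem:realloc} applies with a small $x$. This requires the least earners to take over almost all low chores of the upper agents. A set of least earners who cannot do so has few small chores. If such sets contain few agents in total, we give their members enough high chores that they stop being least earners. If they contain many agents, we restart Algorithm~\ref{alg:fill} from them, which increases the number of high chores.

\subsection{Closures and Certificates}

The algorithm maintains a set $U$, initially $N$, with the following property.

\begin{invariant}\label{inv:main}
The set $U$ is $q$-closed and $\eta(U)\le2sn$.
\end{invariant}

For the current $U$, write
\[
\eta=\eta(U),\qquad \tau=\max\{1,\eta/n\}\le2s,\qquad \sigma=2\eta/q\le n/10 .
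\]
There are at most $\eta/q=\sigma/2$ raised agents. Hence
\begin{equation}\label{eq:size}
|U\setminus B|\ge0.85\,n\qquad\text{whenever }|B|\le\sigma .
\end{equation}

For $J\subseteq U$ and an integer $\gamma\ge q$, let $\cl_\gamma(J)$ be a fixed minimizer of $|S(J')|-\gamma|J'|$ over $J\subseteq J'\subseteq U$. It can be found by a minimum cut computation.

\begin{lemma}\label{lem:closure}
Let $J'=\cl_\gamma(J)$.
\begin{enumerate}
\item[(1)] Every $Z\subseteq U\setminus J'$ has $|S(Z)\setminus S(J')|\ge\gamma|Z|$, and $J'$ is $q$-closed.
\item[(2)] The chores of $S(J')\setminus S(J)$ can be given to agents of $J'\setminus J$ for whom they are small, with at most $\gamma$ chores per agent.
\end{enumerate}
\end{lemma}
\begin{proof}
Comparing $J'$ with $J'\cup Z$ gives the inequality in (1). By Hall's theorem, each agent of $U\setminus J'$ can receive $q$ small chores from $S(U)\setminus S(J')$. Each agent outside $U$ can receive $q$ small chores from outside $S(U)$. So $J'$ is $q$-closed.

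For (2), let $I\subseteq S(J')\setminus S(J)$, and let $Z\subseteq J'\setminus J$ consist of the agents for whom some chore of $I$ is small. Comparing $J'$ with $J'\setminus Z$ gives $|I|\le|S(J')|-|S(J'\setminus Z)|\le\gamma|Z|$. This is Hall's condition.
\end{proof}

\begin{definition}
A set $J\subseteq U$ is \emph{spanning} if $S(\cl_q(J))=S(U)$. A \emph{certificate} is a non-spanning set $J$ with $|J|>\sigma$, together with an assignment for $J$ of load at most $2sk$.
\end{definition}

By Lemma~\ref{lem:closure}(2), a spanning set $J$ satisfies
\begin{equation}\label{eq:span}
|S(U)|\le|S(J)|+q\,|U\setminus J| .
\end{equation}

\begin{lemma}\label{lem:progress}
From a certificate we can compute either a good state or a set $U'$ that satisfies Invariant~\ref{inv:main} and has $\eta(U')>\eta$.
\end{lemma}
\begin{proof}
Let $J$ be the certificate and $J'=\cl_q(J)$. By Lemma~\ref{lem:closure}, $J'$ is $q$-closed and has an assignment of load at most $2sk$. Run Algorithm~\ref{alg:fill} from it, obtaining a $q$-closed set $U'$ and a state with least earning $z$. If there is no stall, then $\eta(U')=\eta(J')>\eta$, since $J$ is not spanning. Otherwise Lemma~\ref{lem:fill}(3) and (5) give
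\[
\eta(U')>(q-2s)|J'|>q\sigma/2=\eta .
\]
If $\eta(U')\le2sn$, return $U'$.

Otherwise some agent earns more than $2sk$. By Lemma~\ref{lem:fill}, an agent of $J'$ without high chores earns at most $2sk$, and every other agent earns at most $z+k$. Hence $z+k>2sk$, and all earnings lie in $[z,z+k]$. The state is good, because $k/z<1/(2s-1)<20/\sqrt k$.
\end{proof}

The next lemma lets us assume that low chores are plentiful.

\begin{lemma}\label{lem:heavy}
We can compute a good state or a certificate, unless
\begin{equation}\label{eq:heavy}
|S(U)|\ge7.65\,\tau n\sqrt k .
\end{equation}
\end{lemma}
\begin{proof}
Let $\gamma=\lceil9\tau\sqrt k\rceil$, so that $q<\gamma\le2sk$. Let $F=\cl_\gamma(\emptyset)$. By Lemma~\ref{lem:closure}(2), $F$ has an assignment of load at most $\gamma$.

Suppose $S(F)=S(U)$. Then this is also an assignment for $U$, and $m\le\gamma n+\eta$. If $\eta<n$, then $\tau=1$ and we contradict~\eqref{eq:range}. So $T=\lfloor\eta/n\rfloor+1$ satisfies $T\ge2$ and $T-1\ge\tau/2$. Give every agent $T-1$ or $T$ high chores. Lemma~\ref{lem:realloc}(a), with $x=\gamma$ and $z=(T-1)k$, gives a $(1+18/\sqrt k)$-fair state. It is realizable because $T\le2s+1\le q$.

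Suppose $S(F)\ne S(U)$. By Lemma~\ref{lem:closure}(1) and $\gamma>q$, we have $\cl_q(F)=F$, so $F$ is not spanning. If $|F|>\sigma$, it is a certificate. Otherwise Lemma~\ref{lem:closure}(1) and~\eqref{eq:size} give $|S(U)|\ge\gamma|U\setminus F|\ge7.65\,\tau n\sqrt k$.
\end{proof}

\subsection{Balancing the Earnings}

Assume~\eqref{eq:heavy} throughout this subsection, and put
\[
\Lambda=k+1+\frac{|S(U)|}{0.85\,n}.
\]
By~\eqref{eq:range}, $\Lambda\le2sk$. Fix $B\subseteq U$ with $|B|\le\sigma$. Call the agents of $A=U\setminus B$ \emph{main agents} and those of $D=N\setminus A$ \emph{followers}. Followers will be kept rich by high chores alone. Note that $|D|\le3\eta/q$.

\begin{lemma}\label{lem:balance}
Let $h(N)=\eta$, and let the entries of $h$ on $A$ differ by at most one. In polynomial time we can compute a number $\lambda$ and a nonempty set $J\subseteq A$, called the \emph{bottleneck}, with the following properties.
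\begin{enumerate}
\item[(1)] $k\min_{i\in A}h_i\le\lambda\le\bigl(kh(A)+|S(A)|\bigr)/|A|<4sk$.
\item[(2)] $J$ has an assignment of load at most $\Lambda$.
\item[(3)] If $J$ is spanning, then $\lambda+1>q$, and we can compute a state $(Y,h)$ in which all main agents earn at least $\lambda$, and every agent with more than $q$ low chores is a main agent earning at most $\lambda+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with any assignment for $A$. Let $i$ be a main agent of least earning $\lambda$. Let $J$ be the smallest set that contains $i$ and the holder of every chore that is small for a member of $J$. If a member of $J$ earns more than $\lambda+1$, shift chores along an alternating path so that she loses one and $i$ gains one, and start over. Each shift raises $\lambda$ or reduces the number of main agents earning $\lambda$. Earnings take at most $(m+1)^2$ values, so this ends in polynomial time. At the end, $J$ holds exactly $S(J)$, and its members earn at most $\lambda+1$.

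The least earning in $A$ is at most the average, which is at most $(k\eta+m)/(0.85n)<4sk$. This gives (1). A member of $J$ has at most $\lambda+1-k\min_{A}h\le k+1+|S(A)|/|A|\le\Lambda$ low chores, which gives (2).

Now let $J$ be spanning. We have $|S(J)|\le(\lambda+1)|J|$, and $|S(U)|>q|U|$ by~\eqref{eq:heavy}. So~\eqref{eq:span} gives $\lambda+1>q$.

Extend the assignment to $U$ by giving the chores of $S(U)\setminus S(A)$ to agents of $B$ for whom they are small. Suppose some agent $a$ has more than $q$ low chores and either lies in $B$ or earns more than $\lambda+1$. Then $a\notin J$. Let $Z$ be the smallest set that contains $a$ and every agent of $U$ for whom a low chore held in $Z$ is small. Since $J$ holds all of $S(J)$, the set $Z$ avoids $J$, and its low chores lie outside $S(J)$. They are small for nobody in $U\setminus Z$, so there are at most $q|Z|$ of them by Lemma~\ref{lem:closure}(2). Hence some member of $Z$ has fewer than $q$ low chores. Shift chores along an alternating path so that she gains one and $a$ loses one. All main agents still earn at least $\lambda$, the bundles of $J$ are unchanged, and $\sum_i\max\{|Y_i|-q,0\}$ decreases. At most $m$ such shifts prove (3).
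\end{proof}

For $0\le f\le\eta$, define $h^f$ by dealing $f$ high chores round-robin to the followers and $\eta-f$ round-robin to the main agents, in fixed orders. If $D=\emptyset$, only $f=0$ is used. Let $\lambda_f$ and $J_f$ be given by Lemma~\ref{lem:balance} for $h^f$.

\begin{lemma}\label{lem:finish}
If every $J_f$ is spanning, we can compute a good state.
\end{lemma}
\begin{proof}
Take the least $f$ such that $kh^f_i\ge\lambda_f$ for every follower $i$. It exists: if $D\ne\emptyset$, then $f=\eta$ gives every follower at least $\lfloor q/3\rfloor\ge4s$ high chores. If $f\ge1$, let $j=\lfloor(f-1)/|D|\rfloor$. In both $h^{f-1}$ and $h^f$, every follower has $j$ or $j+1$ high chores. By the minimality of $f$, we have $kj<\lambda_{f-1}$.

In both cases below, $T\le4s+1\le q$. So the output of Lemma~\ref{lem:realloc} is realizable.

\smallskip\noindent\emph{Case 1: $f=0$ or $\lambda_f\ge kj$.}
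Take the state of Lemma~\ref{lem:balance}(3) for $h^f$, and put
\[
z=\lambda_f,\qquad T=\lfloor z/k\rfloor+1,\qquad x=q<z+1 .
\]
Everyone earns at least $z$. Followers have at most $T$ high chores by the case assumption, and so do main agents by Lemma~\ref{lem:balance}(1). An agent with more than $q$ low chores earns at most $z+1<Tk+1$, so she is lower. Every other lower agent earns at most $(T-1)k+q$. Lemma~\ref{lem:realloc} applies and gives a ratio of at most $1+q/k<1+20/\sqrt k$.

\smallskip\noindent\emph{Case 2: $f\ge1$ and $\lambda_f<kj$.}
Here $j\ge1$. We first show that $\lambda_{f-1}$ is only slightly larger than $kj$. In $h^f$, some main agent has fewer than $j$ high chores, so all of them have at most $j$. In the state of Lemma~\ref{lem:balance}(3) for $h^f$, every main agent therefore earns at most $kj+q$. The agents of $B$ hold at most $q|B|\le q|A|$ low chores. Hence
\[
kh^f(A)+|S(A)|\le(kj+2q)|A| .
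\]
Moreover $\eta\le(j+1)n\le2jn$, so $1\le|D|\le6jn/q$. With~\eqref{eq:size} this gives $1/|A|\le8j/q$. Since $h^{f-1}(A)=h^f(A)+1$, Lemma~\ref{lem:balance}(1) yields
\[
kj<\lambda_{f-1}\le kj+2q+8kj/q .
\]
Now take the state of Lemma~\ref{lem:balance}(3) for $h^{f-1}$, and put
\[
z=kj,\qquad T=j+1,\qquad x=2q+1+8kj/q .
\]
Everyone earns at least $z$ and has at most $T$ high chores. Everyone has at most $q$ low chores or earns at most $z+x$. So Lemma~\ref{lem:realloc}(b) applies, with ratio
\[
1+\frac{x}{jk}\le1+\frac{2q+1}{k}+\frac8q\le1+\frac{11}{\sqrt k}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:round}
We can compute a good state or a certificate in polynomial time.
\end{lemma}
\begin{proof}
Start with $B=\emptyset$. We maintain that $|B|\le\sigma$ and that $B$ has an assignment of load at most $\Lambda$. Compute all bottlenecks $J_f$. If all are spanning, apply Lemma~\ref{lem:finish}. Otherwise let $J$ be a non-spanning one. If $|J|>\sigma$, it is a certificate.

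If $|J|\le\sigma$, let $B'=B\cup J$. It has an assignment of load at most $\Lambda$: assign $S(B)$ as before, and the rest of $S(J)$ as in the assignment for $J$. Also $|B'|\le2\sigma$, where $2\sigma\le n/5$ and $2\sigma\le\tau n/\sqrt k$. Therefore
\[
|S(B')|+qn\ \le\ \frac{|S(U)|}{4}+\frac{\tau n(k+1)}{\sqrt k}+qn\ \le\ \frac{|S(U)|}{4}+5.1\,\tau n\sqrt k\ <\ |S(U)|,
\]
where the last step uses~\eqref{eq:heavy}. By~\eqref{eq:span}, $B'$ is not spanning. If $|B'|>\sigma$, it is a certificate. Otherwise replace $B$ by $B'$ and repeat. The set $B$ grows each time, so there are at most $n$ repetitions.
\end{proof}

\begin{theorem}\label{thm:main}
For every $\{1,k\}$-instance, a $(1+20/\sqrt k)$-EFX and fPO allocation can be computed in polynomial time.
\end{theorem}
\begin{proof}
We may assume $k\ge1000$ and~\eqref{eq:range}, so $U=N$ satisfies Invariant~\ref{inv:main}. For the current $U$, Lemmas~\ref{lem:heavy} and~\ref{lem:round} give a good state or a certificate. By Lemma~\ref{lem:progress}, a certificate gives a good state or a new set $U$ that satisfies the invariant and has larger $\eta(U)$. Since $\eta(U)\le m$, we reach a good state after at most $m+1$ rounds, each of polynomial length. Lemma~\ref{lem:state} turns it into the required allocation.
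\end{proof}

\section{A Lower Bound for \texorpdfstring{$\{1,k\}$}{1,k}-Instances}

We use the four-agent instance of He and Tao~\cite[Theorem 2]{HT26}. There are three sets $A$, $B$, $C$ of three chores each, with $S_1=S_2=B$ and $S_3=S_4=C$.

\begin{theorem}\label{thm:lower}
Let $k>3$ and $1\le\beta<\min\{k/3,\,1+1/k\}$. No allocation of this instance is both $\beta$-EFX and PO.
\end{theorem}
\begin{proof}
Suppose $\bX$ is both. We use the following observation. If agent 3 or 4 holds at most one chore, then agents 1 and 2 must have cost at most $\beta k<k+1$ after dropping any chore. In that case:
\begin{itemize}
\item[($*$)] Neither agent 1 nor agent 2 holds two chores of $A\cup C$ and a third chore, or one chore of $A\cup C$ and two chores of $B$.
\end{itemize}

Suppose first that agent 1 or 2 holds a chore of $C$. Then agents 3 and 4 hold nothing from $A\cup B$, since a swap would be a Pareto improvement. They share at most two chores, so ($*$) applies. Agents 1 and 2 share $B$ and at least four chores of $A\cup C$, which contradicts ($*$).

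By symmetry, we may now assume that $B\subseteq X_1\cup X_2$ and $C\subseteq X_3\cup X_4$, and that agents 3 and 4 together hold at most one chore of $A$.

If they hold none, one of them has at most one chore, so ($*$) applies. One of agents 1 and 2 has at least two chores of $A$, and so has exactly two chores. The other has one chore of $A$ and all of $B$, contradicting ($*$).

Otherwise, say agent 3 holds one chore of $A$. Since $c_3(X_4)\le3$ and $3\beta<k$, she holds nothing else, and ($*$) applies. Agents 1 and 2 cannot have one chore of $A$ each, as one of them has two chores of $B$. So one of them holds exactly two chores of $A$ and the other holds exactly $B$. Then $\beta$-EFX requires $k\le3\beta$, a contradiction.
\end{proof}

\section{Conclusion and Open Problems}

Let $\beta^*(k)$ be the infimum of the ratios $\beta$ such that every $\{1,k\}$-instance has a $\beta$-EFX and PO allocation. For $k>3$ we have shown
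\[
\min\Bigl\{\frac k3,\ 1+\frac1k\Bigr\}\ \le\ \beta^*(k)\ \le\ \min\Bigl\{\varphi,\ 1+\frac{20}{\sqrt k}\Bigr\}.
\]
The upper bound holds for all $k>1$, with fPO and in polynomial time. Thus $\beta^*(k)\to1$ as $k\to\infty$, and $\sup_k\beta^*(k)$ lies between $(3+\sqrt{21})/6\approx1.264$ and $\varphi$.

We were not able to close the remaining gap. The main open question is whether $1+1/k$, or at least $1+O(1/k)$, is always achievable. Corollary~\ref{cor:c} gives the ratio $1+m/(nk)$, so the order $1/k$ is correct when $m=O(n)$. It also remains open whether exact EFX allocations, without efficiency, exist for all bivalued instances.

\end{document}
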